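\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cS{\mathcal S}
\def\cU{\mathcal U}
\def\cW{\mathcal W}
\def\gh{\mathfrak h}
\def\gf{\mathfrak f}
\def\gsl{\mathfrak{sl}}
\def\ep{\epsilon}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\pagestyle{plain}

\title{Free bosons and the Heisenberg coset of the Bershadsky-Polyakov algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cW_\ell$ be the simple Bershadsky-Polyakov algebra at level $\ell-3/2$, where $\ell$ is a positive integer. Arakawa, Creutzig and Linshaw proved that its Heisenberg coset is the simple principal $\cW$-algebra of $\gsl_{2\ell}$ at level $(2\ell+3)/(2\ell+1)-2\ell$. We give an elementary proof. Both algebras come from chains of free bosons. A chain of total level zero has trivial simple quotient, and by cancellation any two chains of equal total level have the same simple quotient. The argument uses no fusion rules, no universal $\cW_\infty$-algebra, and no computer calculation.
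\end{abstract}

\maketitle

\section{Introduction}

Vertex algebras with very different presentations can have the same simple quotient. Such coincidences are one of the few ways to identify a coset and to prove that it is rational. They are usually hard to establish, because neither the operator products of the coset nor its maximal ideal is known explicitly.

A basic example comes from the Bershadsky-Polyakov algebra \cite{Ber,Pol}. Let $\cW^\ell=\cW^{\ell-3/2}(\gsl_3,f_{\min})$, let $\cW_\ell$ be its simple quotient, and let $\cH$ be the Heisenberg algebra generated by the field of weight one. Put
$$\cC^\ell=\Com(\cH,\cW^\ell),\qquad \cC_\ell=\Com(\cH,\cW_\ell).$$
The following theorem was predicted in \cite{B-H} and proven for $\ell=1$ by Kawasetsu \cite{Ka}. The general case is the main result of Arakawa, Creutzig and Linshaw \cite{ACL}.

\begin{thm}\label{main}
Let $\ell$ be a positive integer. Then $\cC_\ell$ is isomorphic to the simple principal $\cW$-algebra $\cW_k(\gsl_{2\ell})$ at level $k=(2\ell+3)/(2\ell+1)-2\ell$. In particular, it is rational and $C_2$-cofinite.
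\end{thm}

The proof in \cite{ACL} builds $\cW_\ell$ as a simple current extension. This requires the rationality of principal $\cW$-algebras \cite{ArII}, their fusion rules, the Verlinde formula, and the extension theory of \cite{CKL}. A second proof comes from Linshaw's two-parameter algebra $\cW(c,\lambda)$ \cite{Lin}. There one constructs a universal algebra by solving Jacobi identities, shows that both sides are quotients of it, and intersects their truncation curves. This method was later extended to hook-type $\cW$-algebras in \cite{CL}.

In this paper we obtain the isomorphism from Wick's theorem and the explicit free field realizations of the two algebras. Fix numbers $\ep_1,\ep_2,\ep_3$ with sum $0$ and product $-1$. A {\it chain} is a sequence of free bosons, each having one of these numbers as its level. In Section \ref{sect:chains} we attach to a chain the vertex algebra generated by its total current under one derivation. If the total level is zero, this algebra has trivial simple quotient; the proof only looks at weights one and two. Since concatenation of chains is associative, it follows that the simple quotient of any chain depends only on its total level. In Section \ref{sect:lax} we find generators of these algebras from a Lax equation. Sections \ref{sect:coset} and \ref{sect:typeA} then show that, for suitable $\ep_i$, the two sides of Theorem \ref{main} come from the chains
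$$(\ep_1,\ep_1,\ep_1,\ep_2)\qquad\text{and}\qquad(\underbrace{\ep_3,\dots,\ep_3}_{2\ell}),$$
which have equal total level. Section \ref{sect:lattice} is independent of this argument. It recovers the complementary statement of \cite{ACL} that $\cC_\ell$ is also the commutant of a lattice vertex algebra. We do not revisit the results of \cite{ACL} on minimal strong generators, characters, or superalgebras.

Several of the ingredients are known. Chains with three kinds of bosons and their screening operators are due to Bershtein, Feigin and Merzon \cite{BFM} and to Litvinov and Spodyneiko \cite{LS}. The closest earlier work is that of Proch\'azka and Rap\v{c}\'ak \cite{PR}, who describe these algebras by pseudodifferential Miura operators and identify them with the truncations of $\cW_{1+\infty}$ known as corner algebras \cite{GR}. In that picture, the dependence on the total level alone is a form of the triality of \cite{GG}. Our formula for the derivation on a product is modeled on the coproduct of the cubic Yangian generator \cite{MO,SV}, and Section \ref{sect:lax} is a quantum version of the second KP flow and its Darboux transformations \cite{Di}. The contribution of this paper is the cancellation argument, which makes it unnecessary to construct $\cW_{1+\infty}$ or to prove its uniqueness.

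\section{Vertex algebras}

We follow \cite{FBZ,LL}. Fields are written $a(z)=\sum_j a_{(j)}z^{-j-1}$, the translation operator is $\partial$, and $a'=\partial a$, $a^{(r)}=\partial^ra$. A {\it graded} vertex algebra $V$ has weights in $\frac12\Z_{\geq0}$ and $V_0=\C1$. It has a unique maximal proper graded ideal, and we denote the quotient by $\overline V$. Every nonzero graded quotient of $V$ has the same simple quotient $\overline V$.

For subspaces $A,B\subset V$, let $A\cdot B$ be the span of all $a_{(j)}b$ with $a\in A$, $b\in B$, $j\in\Z$. Locality and associativity \cite[Section 4.5]{LL} give
\begin{equation}\label{dot}
A\cdot(B\cdot C)=B\cdot(A\cdot C)\subset(A\cdot B)\cdot C.
\end{equation}
In particular, if $V$ is conformal, the ideal generated by a vector $v$ is $V\cdot v$.

Let $\gh$ be a vector space with a symmetric bilinear form. The Heisenberg vertex algebra $\pi_\gh$ has relations $a(z)b(w)\sim(a,b)(z-w)^{-2}$ for $a,b\in\gh$; we write $\pi_a$ if $\gh=\C a$. As a vector space, $\pi_\gh$ is the ring of differential polynomials in $\gh$, and {\it juxtaposition always means the commutative product of this ring}. Multiplication by $a^{(r)}$ is the mode $r!\,a_{(-r-1)}$. For $j\geq1$, the mode $a_{(j)}$ is the derivation sending $b^{(r)}$ to $j!\,(a,b)\delta_{r,j-1}$. For $a,\beta\in\gh$ set
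$$a[z]=e^{z\partial}a,\qquad \nabla=\partial-\partial_z,\qquad
E_\beta=z^{-(\beta,\beta)}\exp\Big(-\sum_{j\geq1}\beta^{(j-1)}\frac{z^j}{j!}\Big).$$
Then $\nabla$ commutes with multiplication by $a[z]$, and with $p=(\beta,\beta)$ and $j\geq1$ we have
\begin{equation}\label{E}
a_{(j)}E_\beta=-(a,\beta)z^jE_\beta,\qquad
\nabla E_\beta=\Big(\beta+\frac pz\Big)E_\beta,\qquad
\partial_zE_\beta=-\Big(\beta[z]+\frac pz\Big)E_\beta .
\end{equation}

For $\alpha\in\gh$, the screening operator $Q_\alpha=\Res_ze^\alpha(z)$ maps $\pi_\gh$ to the Fock module $\pi_\gh e^\alpha$, and its kernel is a vertex subalgebra. For $a,b\in\gh$, Wick's theorem gives
\begin{equation}\label{Q}
\begin{gathered}
Q_\alpha a=-(\alpha,a)e^\alpha,\qquad Q_\alpha a'=-(\alpha,a)\alpha e^\alpha,\\
Q_\alpha(ab)=\big((\alpha,a)(\alpha,b)\alpha-(\alpha,a)b-(\alpha,b)a\big)e^\alpha.
\end{gathered}
\end{equation}

Finally, suppose that $V$ is graded and $a\in V_1$ is a Heisenberg field of nonzero level with $a_{(0)}=0$. Then $V=\pi_a\otimes\Com(\pi_a,V)$, and every ideal has the form $\pi_a\otimes I$. Therefore
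\begin{equation}\label{heis}
\Com(\pi_a,\overline V)\cong\overline{\Com(\pi_a,V)}.
\end{equation}

\section{The Bershadsky-Polyakov algebra}

From now on $\ell$ is a positive integer, and
$$n=2\ell,\qquad \theta=(n+1)/2.$$
The algebra $\cW^\ell$ is freely generated by a conformal vector $T$ and primary fields $J,G^+,G^-$ of weights $1,\frac32,\frac32$. They satisfy $G^\pm(z)G^\pm(w)\sim0$ and
\begin{equation}\label{bp}
\begin{gathered}
J(z)J(w)\sim\frac{n/3}{(z-w)^2},\qquad J(z)G^\pm(w)\sim\frac{\pm G^\pm(w)}{z-w},\\
G^+(z)G^-(w)\sim\frac{\frac12n(n-1)}{(z-w)^3}+\frac{\frac32(n-1)J(w)}{(z-w)^2}
+\frac{\big(3J_{(-1)}J+\frac34(n-1)J'-\frac{n+3}2T\big)(w)}{z-w}.
\end{gathered}
\end{equation}
We call the eigenvalue of $J_{(0)}$ the {\it charge}. The subalgebra of charge zero is $\cH\otimes\cC^\ell$.

\begin{lemma}\label{neutral}
The algebra $\cH\otimes\cC^\ell$ is generated by the coefficients of $G^+(z)G^-$. Moreover, $\cC_\ell\cong\overline{\cC^\ell}$.
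\end{lemma}

\begin{proof}
By \eqref{bp}, $G^+$ and $G^-$ generate $\cW^\ell$. So $\cH\otimes\cC^\ell$ is spanned by words in their modes applied to $1$, with equally many letters of each sign. By \eqref{dot} we may assume that the signs alternate, and we may then replace each pair $G^+G^-$ by modes of elements of $G^+\cdot G^-$. This proves the first claim.

If $v\in\cW_\ell$ is nonzero of charge zero, then $1\in\cW_\ell\cdot v$. Projecting to charge zero shows that $v$ generates the charge zero subalgebra of $\cW_\ell$ as an ideal. This subalgebra is therefore $\overline{\cH\otimes\cC^\ell}$, and \eqref{heis} applies.
\end{proof}

We use the free field realization of Feigin and Semikhatov \cite[Theorem 1.1 and Appendix A]{FS}, in the form given in \cite[Sections 2 and 3]{GK}; see also \cite[Theorem 6.9]{Gen}. Let $\gf$ have basis $P_1,P_2,P_3,Y$, with
\begin{equation}\label{gram}
(P_i,P_i)=(P_i,Y)=1,\qquad(P_i,P_j)=-\theta\quad(i\neq j),\qquad(Y,Y)=0.
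\end{equation}
Then there is a homomorphism $\varphi$ from $\cW^\ell$ to the lattice-type vertex algebra $\bigoplus_{j\in\Z}\pi_\gf e^{jY}$ with
\begin{equation}\label{fs}
\begin{gathered}
\varphi(J)=\tfrac13(nY+P_1+P_2+P_3),\qquad\varphi(G^+)=e^Y,\\
\varphi(G^-)=-\big(\theta(\partial+Y)+P_1\big)\big(\theta(\partial+Y)+P_2\big)\big(\theta(\partial+Y)+P_3\big)e^{-Y}.
\end{gathered}
\end{equation}
In the notation of \cite{GK}, $K=\theta+1$ and $(P_3,P_2,P_1)=(Q,\,Q+A_1,\,Q+A_1+A_2)$.

\section{Chains of free bosons}\label{sect:chains}

A {\it marked} vertex algebra is a $\Z$-graded vertex algebra $V$, graded in the above sense, with an element $X\in V_1$ and a derivation $D$ that raises weight by $2$. The product $U*V$ of two marked vertex algebras is $U\otimes V$ with
$$X=X_U+X_V,\qquad D=D_U+D_V+(X_U\otimes X_V')_{(0)}.$$
This product is associative, and its unit is $\C$ with $X=0$ and $D=0$.

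Let $\cA(V)$ be the smallest $D$-stable vertex subalgebra of $V$ containing $X$, and put $\cS(V)=\overline{\cA(V)}$. If $I$ is the maximal proper graded ideal of $\cA(V)$, then $I+DI$ is a graded ideal with no component of weight zero. Hence $DI\subset I$, and $\cS(V)$ is again marked.

\begin{lemma}\label{product}
As marked vertex algebras, $\cS(U*V)\cong\cS\big(\cS(U)*\cS(V)\big)$.
\end{lemma}

\begin{proof}
The subalgebra $\cA(U)\otimes\cA(V)$ is $D$-stable and contains $X$, so it contains $\cA(U*V)$. Its projection to $\cS(U)*\cS(V)$ respects $X$ and $D$, and so maps $\cA(U*V)$ onto $\cA(\cS(U)*\cS(V))$. Now take simple quotients.
\end{proof}

Fix $\ep_1,\ep_2,\ep_3\in\C$ with
$$\ep_1+\ep_2+\ep_3=0,\qquad\ep_1\ep_2\ep_3=-1.$$
If $g=\ep_a$ and $t=1/\ep_c$, where $\{a,b,c\}=\{1,2,3\}$, then
\begin{equation}\label{key}
\frac{t^2}{g^2}-\frac1g=\ep_b^2+\ep_b\ep_c=-\ep_a\ep_b=t.
\end{equation}
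For $h\in\{\ep_1,\ep_2,\ep_3\}$, let $\cF_h$ be the Heisenberg algebra $\pi_x$ with $(x,x)=h$, marked by $X=x$ and $D=(x^3/3h^2)_{(0)}$. A {\it chain} is a product $\cF=\cF_{h_1}*\cdots*\cF_{h_m}$, and its {\it level} is $(X,X)=\sum_ih_i$. Explicitly, $\cF=\pi_\gh$ where $\gh$ has basis $x_1,\dots,x_m$ with $(x_i,x_j)=h_i\delta_{ij}$, and
$$X=\sum_ix_i,\qquad D=\Big(\sum_i\frac{x_i^3}{3h_i^2}+\sum_{i<j}x_ix_j'\Big)_{(0)}.$$
Wick's theorem gives
\begin{equation}\label{Dx}
Dx_i=\frac{(x_i^2)'}{h_i}+h_i\Big(\sum_{j>i}x_j''-\sum_{j<i}x_j''\Big).
\end{equation}
Summing over $i$, we find $DX=2\omega'$, where
$$\omega=\sum_i\frac{x_i^2}{2h_i}+\rho',\qquad\rho=\frac12\sum_i\Big(\sum_{j<i}h_j-\sum_{j>i}h_j\Big)x_i.$$
This is a conformal vector of $\cF$ of central charge $m-12(\rho,\rho)$. We denote its modes by $L_j$.

\begin{lemma}\label{integrate}
If $v\in\cF$ is homogeneous and $v'\in\cA(\cF)$, then $v\in\cA(\cF)$. In particular, $\omega\in\cA(\cF)$.
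\end{lemma}

\begin{proof}
The operators $L_{-1},L_0,L_1$ are multiples of modes of $\omega'=\frac12DX$, so they act on $\cF/\cA(\cF)$. On this quotient $L_1$ is locally nilpotent and $L_0$ has positive eigenvalues. A nonzero homogeneous vector killed by $L_{-1}$ would generate a finite-dimensional $\gsl_2$-module on which $L_0=\frac12[L_1,L_{-1}]$ has positive trace, which is impossible.
\end{proof}

\begin{prop}\label{zero}
If $\cF$ is a chain of level zero, then $\cS(\cF)=\C$.
\end{prop}

\begin{proof}
We may assume $m\geq2$. Write $\cA=\cA(\cF)$. We first confine $\cA$ by screening operators, then determine it in weights one and two, and finally show that $\omega$ generates a proper ideal.

For $\alpha=\sum_iq_ix_i/h_i$, the vector $De^\alpha$ is found by substituting $x_i[u]+q_i/u$ for $x_i(u)$ in the density of $D$ and taking the residue at $u=0$:
$$De^\alpha=\Big(\sum_i\frac{q_ix_i^2+q_i^2x_i'}{h_i^2}+\sum_{i<j}(q_ix_j'-q_jx_i')\Big)e^\alpha.$$
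For $1\leq i<m$, write $h_i=\ep_a$ and $h_{i+1}=\ep_b$, choose $c\notin\{a,b\}$, and set
$$t_i=1/\ep_c,\qquad\alpha_i=t_i\Big(\frac{x_{i+1}}{h_{i+1}}-\frac{x_i}{h_i}\Big).$$
For $\alpha=\alpha_i$ the second sum reduces to $-t_i(x_i'+x_{i+1}')$. By \eqref{key},
$$De^{\alpha_i}=\Big(t_i\frac{x_{i+1}^2}{h_{i+1}^2}-t_i\frac{x_i^2}{h_i^2}+\frac{x_i'}{h_i}+\frac{x_{i+1}'}{h_{i+1}}\Big)e^{\alpha_i}
=\partial\bigg(\Big(\frac{x_i}{h_i}+\frac{x_{i+1}}{h_{i+1}}\Big)e^{\alpha_i}\bigg).$$
Since $D$ is a zero mode, $[D,Q_{\alpha_i}]=\Res_z(De^{\alpha_i})(z)=0$. The $\alpha_i$ form a basis of $X^\perp$, so $Q_{\alpha_i}X=0$. Hence every $Q_{\alpha_i}$ vanishes on $\cA$.

By \eqref{Q}, $\cA_1=\C X$. Let $q+a'\in\cA_2$, with $q$ quadratic in $\gh$ and $a\in\gh$. Define a self-adjoint operator $M$ on $\gh$ by $M\beta=\beta_{(1)}q$. Then \eqref{Q} gives
$$M\alpha_i=\big(\tfrac12(M\alpha_i,\alpha_i)-(a,\alpha_i)\big)\alpha_i.$$
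Since $(\alpha_i,\alpha_{i+1})\neq0$, all the $\alpha_i$ have the same eigenvalue. For $\omega$ the operator $M$ is the identity, so after subtracting a multiple of $\omega$ we may assume that $M$ kills $X^\perp$. Then $q\in\C X^2$, and the displayed equation forces $a\in\C X$. Thus $\cA_2$ is spanned by $\omega$, $X^2$ and $X'$.

Put $s_i=h_1+\dots+h_i$, so that $s_0=s_m=0$ and $\rho=\frac12\sum_i(s_{i-1}+s_i)x_i$. Then
$$2(\rho,X)=\sum_i(s_i^2-s_{i-1}^2)=0,\qquad
12(\rho,\rho)=\sum_i\big(4s_i^3-4s_{i-1}^3-h_i^3\big)=-\sum_ih_i^3=m.$$
The last equality holds because $\ep_1,\ep_2,\ep_3$ are the roots of a polynomial $u^3+\sigma u+1$, and $\sum_ih_i=0$. So the central charge is zero and $L_1X=-2(\rho,X)=0$. It follows that $L_2\omega=0$, $L_2X'=3L_1X=0$ and $L_2X^2=(X,X)=0$. We have shown that $L_d\cA_d=0$ for $d\leq2$, and $(d-2)L_d=[L_{d-1},L_1]$ extends this to all $d$ by induction.

The weight zero part of the ideal $\cA\cdot\omega$ is spanned by the vectors $v_{(d+1)}\omega$ with $v\in\cA_d$. By skew-symmetry these equal $\pm L_dv=0$, so the ideal is proper. It contains $L_0\cA$, which is the whole positive weight part of $\cA$.
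\end{proof}

\begin{thm}\label{cancel}
If $U$ and $V$ are chains of the same level, then $\cS(U)\cong\cS(V)$ as marked vertex algebras.
\end{thm}

\begin{proof}
Replace each factor $\cF_{\ep_a}$ of $U$ by $\cF_{\ep_b}*\cF_{\ep_c}$, where $\{a,b,c\}=\{1,2,3\}$. This gives a chain $Z$ of the opposite level, so $\cS(U*Z)=\cS(Z*V)=\C$ by Proposition \ref{zero}. Applying Lemma \ref{product} to the two bracketings of $U*Z*V$, we get
$$\cS(U)\cong\cS\big(U*(Z*V)\big)=\cS\big((U*Z)*V\big)\cong\cS(V).\qedhere$$
\end{proof}

\section{A Lax equation}\label{sect:lax}

Fix $h=\ep_c$ and put $t=1/h$. Given a chain $\cF$, consider a series
$$\Gamma=\sum_{r\geq0}\Gamma_rz^{\gamma+r},\qquad\Gamma_0\neq0,\qquad\gamma\in\C\setminus\Z_{\geq0},$$
where $\Gamma_r\in\cF$ has weight $r$. If $\gamma$ is a negative integer, we work modulo $\cF[[z]]$, so that only the coefficients with $\gamma+r<0$ are retained. We call $\Gamma$ an {\it $h$-kernel} for $\cF$ if
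\begin{align}
X_{(j)}\Gamma&=-tz^j\Gamma\qquad(j\geq1),\label{K1}\\
D\Gamma&=\big(h\nabla^2-h\partial_z^2+tX'+tX'[z]\big)\Gamma.\label{K2}
\end{align}

\begin{prop}\label{generate}
The coefficients of an $h$-kernel with $\gamma\neq-1$ generate $\cA(\cF)$.
\end{prop}

\begin{proof}
For each retained coefficient $\Gamma_r$, the coefficient of $z^{\gamma+r}$ in \eqref{K2} reads
$$2h(\gamma+r+1)\Gamma_{r+1}'=h\Gamma_r''-D\Gamma_r+tX'\Gamma_r+t\sum_{j=0}^r\frac{X^{(j+1)}}{j!}\Gamma_{r-j}.$$
The factor $\gamma+r+1$ is nonzero exactly when $\Gamma_{r+1}$ is also retained. By induction and Lemma \ref{integrate}, all retained coefficients lie in $\cA(\cF)$. Conversely, the case $r=0$ shows that $\Gamma_1$ is a nonzero multiple of $X$. The formula then shows that the subalgebra generated by the coefficients is $D$-stable.
\end{proof}

\begin{lemma}\label{kernels}
\leavevmode
\begin{enumerate}
\item The series $z^{-1}$ is an $h$-kernel for the empty chain $\C$.
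\item Let $g=\ep_a$ with $a\neq c$, and let $\lambda=tx/g\in\cF_g$. If $(\lambda,\lambda)\notin\Z$, then $E_\lambda$ is an $h$-kernel for $\cF_g$.
\item If $\Gamma$ is an $h$-kernel for $\cF$, then $(x-h^2\nabla)\Gamma$ is an $h$-kernel for $\cF_h*\cF$, where $x$ is the generator of $\cF_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate, since we work modulo $\C[[z]]$.

In part (2), \eqref{K1} follows from \eqref{E}. It says that the annihilation part of $x(u)$ acts on $E_\lambda$ as $-tf$, where $f=\frac1{u-z}-\frac1u$ is expanded in $|u|>|z|$. Therefore $D$ multiplies $E_\lambda$ by the sum of the residues of $(x[u]-tf)^3/3g^2$ at $u=0$ and $u=z$. The term $f^3$ contributes nothing, and $f^2=(u-z)^{-2}+u^{-2}-2f/z$. So
$$DE_\lambda=\frac1{g^2}\Big(t\big(x^2-x[z]^2\big)+\frac{2t^2}z\big(x-x[z]\big)+t^2\big(x'+x'[z]\big)\Big)E_\lambda.$$
On the other hand, \eqref{E} with $p=t^2/g$ gives
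$$h(\nabla^2-\partial_z^2)E_\lambda=\frac1{g^2}\Big(t\big(x^2-x[z]^2\big)+\frac{2t^2}z\big(x-x[z]\big)+g\big(x'+x'[z]\big)\Big)E_\lambda.$$
By \eqref{key}, the difference is $t(x'+x'[z])E_\lambda$, which is \eqref{K2}.

For part (3), put $R=x-h^2\nabla$. The leading term of $R\Gamma$ is $h^2\gamma\Gamma_0z^{\gamma-1}\neq0$. Let $X,D$ be the marking of $\cF$, and let $\tilde X=x+X$ and $\tilde D$ be that of $\cF_h*\cF$. The operators $N_j=\tilde X_{(j)}+tz^j$ kill $\Gamma$ for $j\geq1$, and $N_0=t$. The commutator
$$[N_j,R]=h\delta_{j,1}-h^2jN_{j-1}$$
therefore kills $\Gamma$ for all $j\geq1$, which proves \eqref{K1} for $R\Gamma$.

Since $\Gamma$ does not involve $x$, it is killed by $(x^3)_{(0)}$, and \eqref{K1} gives
$$(xX')_{(0)}\Gamma=-\sum_{j\geq1}\frac{x^{(j+1)}}{j!}X_{(j)}\Gamma=t\big(x'[z]-x'\big)\Gamma.$$
Hence
$$\tilde D\Gamma=\big(h\nabla^2+tX'-tx'+B\big)\Gamma,\qquad B=-h\partial_z^2+t\tilde X'[z],$$
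and $B$ commutes with $R$. Next, $\tilde D$ is a derivation, and $\tilde Dx=t(x^2)'+hX''$ by \eqref{Dx}. Using again that $\Gamma$ does not involve $x$, we get
$$\tilde DR\Gamma=R\tilde D\Gamma+(2txx'+hX'')\Gamma.$$
So \eqref{K2} for $R\Gamma$ follows from the operator identity
$$\big(h\nabla^2+tX'+tx'\big)R-R\big(h\nabla^2+tX'-tx'\big)=2txx'+hX''.$$
This identity is the sum of $[h\nabla^2,R]=hx''+2hx'\nabla$, $[tX',R]=hX''$, and $t(x'R+Rx')=2txx'-2hx'\nabla-hx''$.
\end{proof}

\section{The structure of $\Com(\cH,\cW^\ell)$}\label{sect:coset}

We now specialize the parameters. Choose $\ep$ with $2(n+1)(n+3)\ep^3=1$, and set
\begin{equation}\label{param}
\ep_1=(n+1)\ep,\qquad\ep_2=-(n+3)\ep,\qquad\ep_3=2\ep.
\end{equation}
These have sum $0$ and product $-1$, and they satisfy $3\ep_1+\ep_2=n\ep_3\neq0$.

\begin{prop}\label{bpchain}
Let $U=\cF_{\ep_1}*\cF_{\ep_1}*\cF_{\ep_1}*\cF_{\ep_2}$. Then $\Com(\pi_X,\cA(U))$ is a graded quotient of $\cC^\ell$.
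\end{prop}

\begin{proof}
Put $h=\ep_1$ and $\lambda=x_4/(\ep_1\ep_2)$. Then $h^{-3}=(\theta+1)/\theta^2$ and $(\lambda,\lambda)=-1/\theta$, which is not an integer. By Lemma \ref{kernels} and Proposition \ref{generate}, $\cA(U)$ is generated by the coefficients of
$$\Gamma=(x_1-h^2\nabla)(x_2-h^2\nabla)(x_3-h^2\nabla)E_\lambda.$$

Adjoin a boson $\nu$ orthogonal to the $x_i$, with $(\nu,\nu)=1/\theta$. The vectors
$$Y=\nu-\lambda,\qquad P_i=\theta(\lambda-x_i/h^2)\quad(i=1,2,3)$$
are linearly independent and satisfy \eqref{gram}. In these terms \eqref{fs} becomes
$$\varphi(J)=\frac n3\nu-\frac\theta{3h^2}X,\qquad
\varphi(G^-)=\frac{\theta^3}{h^6}\prod_{i=1}^3\big(x_i-h^2(\partial+\nu)\big)e^{-Y},$$
with the factors ordered from left to right. The field $e^Y(z)$ commutes with $x_1,x_2,x_3$, and
$$e^Y(z)(\partial+\nu)=\Big(\nabla+\nu-\frac1{\theta z}\Big)e^Y(z),\qquad e^Y(z)e^{-Y}=E_\lambda E_{-\nu}.$$
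By \eqref{E}, the operator $\nabla+\nu-1/(\theta z)$ is the conjugate $E_{-\nu}\nabla E_{-\nu}^{-1}$. Therefore
\begin{equation}\label{bilocal}
\varphi\big(G^+(z)G^-\big)=\frac{\theta^3}{h^6}\,\Gamma E_{-\nu}.
\end{equation}
By Lemma \ref{neutral}, this shows in particular that $\varphi$ preserves weights on $\cH\otimes\cC^\ell$.

Let $\cB$ be the subalgebra of $U\otimes\pi_\nu$ generated by $\nu$ and $\varphi(\cH\otimes\cC^\ell)$. The series $E_{-\nu}$ is invertible and has coefficients in $\pi_\nu$, so Lemma \ref{neutral} and \eqref{bilocal} give
$$\cB=\cA(U)\otimes\pi_\nu.$$
On the other hand, $\cB$ is generated by $X$, $\nu$ and $\varphi(\cC^\ell)$. The $P_i$ are orthogonal to both $X$ and $\nu$, and they span the orthogonal complement of $\varphi(J)$ in $\gf$. So $\varphi(\cC^\ell)$ lies in the Heisenberg algebra of the $P_i$, and commutes with $X$ and $\nu$. Thus
$$\cB=\pi_X\otimes\varphi(\cC^\ell)\otimes\pi_\nu.$$
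Taking the commutant of $X$ and $\nu$ in both expressions gives $\Com(\pi_X,\cA(U))=\varphi(\cC^\ell)$.
\end{proof}

\section{$\cW$-algebras of type $A$}\label{sect:typeA}

We recall the quantum Miura transformation \cite{FL}; see \cite[Theorem 2.1 and Corollary 2.2]{AM}. Let $\kappa\neq0,1$, and let $y_1,\dots,y_n$ be Heisenberg fields with $\sum_iy_i=0$ and $(y_i,y_j)=\kappa(\delta_{ij}-1/n)$. Then the coefficients of the differential operator
$$\big((\kappa-1)\partial+y_1\big)\cdots\big((\kappa-1)\partial+y_n\big)$$
generate a copy of the universal principal $\cW$-algebra $\cW^{\kappa-n}(\gsl_n)$. We take $\kappa=(n+3)/(n+1)$.

\begin{prop}\label{wchain}
Let $V$ be the product of $n$ copies of $\cF_{\ep_3}$. Then $\Com(\pi_X,\cA(V))\cong\cW^{\kappa-n}(\gsl_n)$.
\end{prop}

\begin{proof}
Put $h=\ep_3$, and write $(x_1-h^2\partial)\cdots(x_n-h^2\partial)=\sum_{r=0}^nw_r(-h^2\partial)^{n-r}$. By Lemma \ref{kernels},
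$$(x_1-h^2\nabla)\cdots(x_n-h^2\nabla)z^{-1}=\sum_{r=0}^nw_r(h^2\partial_z)^{n-r}z^{-1}$$
is an $h$-kernel for $V$. By Proposition \ref{generate}, $\cA(V)$ is generated by $w_1=X,w_2,\dots,w_n$.

The substitution $\partial\mapsto\partial+X/(nh^2)$ replaces each $x_i$ in the operator by $x_i-X/n$. It changes the coefficients by an invertible linear transformation whose entries are differential polynomials in $X$. So $\cA(V)$ is generated by $X$ and the new coefficients, which commute with $X$. Since $h^3=4/((n+1)(n+3))=(\kappa-1)^2/\kappa$, the fields
$$y_i=-(\kappa-1)h^{-2}(x_i-X/n)$$
have the required scalar products, and the new operator is a nonzero multiple of the Miura operator. Hence $\cA(V)=\pi_X\otimes\cW^{\kappa-n}(\gsl_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The chains $U$ and $V$ of Propositions \ref{bpchain} and \ref{wchain} have the same nonzero level $3\ep_1+\ep_2=n\ep_3$. By Theorem \ref{cancel}, there is an isomorphism $\cS(U)\cong\cS(V)$ preserving $X$. Combining this with Lemma \ref{neutral}, the two propositions, and \eqref{heis}, we obtain
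$$\cC_\ell\cong\overline{\cC^\ell}\cong\Com(\pi_X,\cS(U))\cong\Com(\pi_X,\cS(V))\cong\cW_{\kappa-n}(\gsl_n).$$
Since $n$ is even, $n+1$ and $n+3$ are coprime, so the level $\kappa-n$ is nondegenerate admissible. At such levels the simple principal $\cW$-algebra is $C_2$-cofinite and rational \cite{ArI,ArII}.
\end{proof}

\section{The lattice subalgebra}\label{sect:lattice}

In \cite{ACL}, Theorem \ref{main} is also stated with a lattice vertex algebra in place of $\cH$. For completeness we prove that the two formulations agree. The vectors used below are those of \cite{ACL}, but we do not need generators for the maximal ideal of $\cW^\ell$.

\begin{prop}
The algebra $\cU=\Com(\cC_\ell,\cW_\ell)$ is the lattice vertex algebra $V_{\sqrt{6\ell}\,\Z}$, and $\Com(\cU,\cW_\ell)=\cC_\ell$.
\end{prop}

\begin{proof}
The second claim holds because $\cH\subset\cU$. For the first, recall that $\cU$ is the kernel of $T^\cC_{-1}$, where $T^\cC=T-\frac3{2n}J_{(-1)}J$ is the conformal vector of $\cC_\ell$ \cite[Section 3.11]{LL}. In particular, the charge zero part of $\cU$ is $\cH$.

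For $j\geq0$, put $v_{\pm j}=(G^\pm_{(-1)})^j1\in\cW_\ell$. The minimal possible weight in charge $\pm j$ is $3j/2$, so these vectors are primary for $T$ and $J$. By \eqref{bp}, $[G^+_{(-1)},G^-_{(2)}]$ acts on $v_j$ by $3j^2-3nj+\binom n2$. Summing gives
$$G^-_{(2)}v_j=-\tfrac12j(n-j+1)(n-2j+1)v_{j-1}.$$
As $n$ is even, it follows that $v_n\neq0$.

The vector $u=T^\cC_{-1}v_n=v_n'-3J_{(-1)}v_n$ is killed by $T_{(2)}$ and $J_{(1)}$. The even charge subalgebra of $\cW_\ell$ is simple and $\Z$-graded, and its weight one space $\C J$ is primary. It therefore has a nondegenerate invariant bilinear form \cite{Li}. The space of charge $-n$ and weight $3n/2+1$ is spanned by $v_{-n}'$ and $J_{(-1)}v_{-n}$, and both are orthogonal to $u$. So $u=0$ and $v_n\in\cU$. The automorphism $(J,G^+,G^-)\mapsto(-J,G^-,-G^+)$ gives $0\neq v_{-n}\in\cU$ as well.

In a simple vertex algebra, $a(z)b\neq0$ whenever $a,b\neq0$ \cite[Section 4.5]{LL}. So the charges occurring in $\cU$ form a group $d\Z$ with $d>0$ dividing $n$. A $J$-primary vector of charge $d$ in $\cU$ has weight $3d^2/(2n)$. This must be at least $3d/2$, so $d=n$. The same nonvanishing shows that every nonzero ideal of $\cU$ meets $\cH$. Thus $\cU$ is simple, and each of its charge spaces is an irreducible Fock module for $\cH$. By \cite{LX}, such an algebra is the lattice vertex algebra of its lattice of momenta. This lattice is generated by a vector of squared length $n^2/(n/3)=6\ell$.
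\end{proof}

\end{document}
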